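# Hamiltonian Cycles in Polyominos with Few Corners

Claude

*Autonomous unpublished manuscript*

## Abstract

The cells of a polyomino $P$ form a grid graph. We study Hamiltonian cycles, longest cycles and travelling salesman tours in this graph when $P$ is given by its $n$ corners, with coordinates in binary. The graph can then be exponentially larger than the input. The algorithm of Umans and Lenhart for hole-free polyominos [FOCS 1997] is therefore only pseudo-polynomial, and for polyominos with holes even membership in NP is unclear.

We prove that every distance between consecutive corner coordinates can be truncated to $O(n)$, keeping its parity, without affecting Hamiltonicity. This bound is optimal up to a constant factor, and it gives an equivalent polyomino of area $O(n^4)$. Hence Hamiltonicity of a hole-free polyomino can be decided in time polynomial in $n$. For arbitrary polyominos, we show that the Hamiltonian cycle, longest cycle and travelling salesman problems are in NP and can be solved with $2^{O(n^2)}$ arithmetic operations, whatever the area.

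## 1 Introduction

A rook that only steps to neighbouring squares must visit every square of an $a\times b$ board once and then return home. For $a,b\ge2$, it can do so exactly when $ab$ is even, so nobody needs to draw a board with a billion rows to know the answer. Now cut a few rectangles out of the board. Can we still decide the question without drawing it?

The remaining board is a *polyomino* $P$, and we are asking for a Hamiltonian cycle in the adjacency graph $G(P)$ of its cells. If there is none, we may ask for a longest cycle, or for a shortest closed walk that visits all cells. The latter is the travelling salesman problem in $G(P)$. It models the milling of a pocket by a square cutter and was studied by Arkin, Fekete, & Mitchell [4].

Itai, Papadimitriou, & Szwarcfiter [9] proved that the Hamiltonian cycle and $s$–$t$ path problems are NP-complete in grid graphs. They also solved the path problem in rectangles, by a reduction to finitely many small cases. The main positive result is due to Umans & Lenhart [13]: if $P$ has no holes, the existence of a Hamiltonian cycle can be decided in time polynomial in the *area* of $P$.

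Both the NP-completeness result and the Umans–Lenhart algorithm take a list of cells as input. A polygon is normally given by its corners, with coordinates in binary, and in this *corner representation* the area can be exponential in the input size. Arkin, Bender, Demaine, Fekete, Mitchell, & Sethia [3] stressed this distinction for covering tours, and gave approximation algorithms that are polynomial in the compact encoding. For the exact problems, the tour itself is too long to be a certificate, and the immediate upper bound is NEXP. Compact encodings can really cause such a jump: Hamiltonicity is NEXP-complete for graphs described by circuits [12]. To our knowledge, it has been open whether the hole-free problem remains in P, and whether the general problems remain in NP.

**Our contribution.** We answer both questions affirmatively. Throughout, $n$ is the number of corners. Arithmetic operations on coordinates, including parity tests, count as one step. Their bit cost is polynomial.

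**Theorem 1.** *There is an absolute constant $c$ with the following property. Let $P$ be a polyomino, possibly with holes. Reduce every distance between consecutive $x$-coordinates of corners that is at least $cn+2$ to $cn+2$ or $cn+3$, keeping its parity, and do the same for the $y$-coordinates. The resulting polyomino $P^*$ has area $O(n^4)$, and $G(P^*)$ is Hamiltonian if and only if $G(P)$ is. The same holds for Hamiltonian paths between two given cells, if their corners are added to the coordinate lists.*

**Theorem 2.** *In the corner representation:*

1. *Hamiltonicity of a hole-free polyomino can be decided in $n^{O(1)}$ steps.*
2. *For arbitrary polyominos, the decision versions of Hamiltonian cycle, longest cycle and shortest covering tour, and of their $s$–$t$ variants, are NP-complete.*
3. *All problems in part 2 can be solved in $2^{O(n^2)}$ steps.*

| Problem | List of cells | Corner representation |
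|---|---|---|
| Hamiltonian cycle, no holes | P [13] | P [This paper] |
| Hamiltonian cycle or path | NP-complete [9] | NP-complete [This paper] |
| Longest cycle, shortest tour | NP-complete [9] | NP-complete [This paper] |

*Table 1: Known and new results. In the last two rows, the new part is membership in NP.*

**Further related work.** Exact results have been obtained one family of shapes at a time. Examples are C-shaped grids [10], longest paths in rectangles [11], rectangles with at most two missing cells [14], and rectangles with certain triangular holes [5]. Theorem 1 reduces Hamiltonicity in any family with boundedly many corners to a finite table of computable size.

Adcock et al. [2] proved that *Zig-Zag Numberlink*, in which a rectangle must be covered by $k$ disjoint paths with given ends, is NP-complete. They asked whether it is polynomial for every constant $k$, and Zzyzek [15] recently settled $k=2$. Section 3 gives a short, non-constructive, positive answer for all $k$.

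The corner representation has also been studied for packing. El-Khechen, Dulieu, Iacono, & Van Omme [8] placed the packing of $2\times2$ squares in NP. Aamand, Abrahamsen, Ahle, & Rasmussen [1] gave polynomial algorithms for packing dominos. We use their parity-preserving truncation, and their technique of shortening *pipes* after limiting the number of alternating paths in terms of the number of corners. Their results concern matchings and do not control connectivity, which is the main difficulty here.

### 1.1 Our techniques

A long corner-free strip meets $P$ in rectangular pipes. A cycle may enter a pipe exponentially many times, in an irregular pattern that no short pipe can accommodate. We therefore first change the cycle outside the pipe.

To this end, we partition the edges of $G(P)$ into small *blocks* in a chessboard fashion. Away from the corners, each block is an edge or a 4-cycle. We compare the cycle with a perfect matching in each block and split the difference into alternating chains. The key observation is that undoing a chain does no lasting harm to connectivity. Whenever a 4-cycle loses an edge, it is left with two opposite edges, and these can be flipped to join components again. Only $O(n)$ chains end at corners, and we can undo all but $O(n)$ of the chains that end at the pipe.

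The two ends of the pipe now have only $O(n)$ irregularities, and we join them by an explicit construction in $O(n)$ columns. There is one rigid case that the construction cannot handle. In that case, the solution is already periodic.

## 2 Preliminaries

The *cell* $(x,y)$ is the square $[x,x+1]\times[y,y+1]$, where $x,y\in\mathbb Z$. Its *colour* is $\chi(x,y)=(-1)^{x+y}$. A *polyomino* $P$ is a finite union of cells, and it is *hole-free* if its complement is connected. The graph $G(P)$ joins cells that share a side. We assume that $G(P)$ is connected and has at least three vertices.

Let $Z$ be a set of *terminals*, consisting of zero or two vertices. A *solution* is a multiset $T$ of edges of one of the following two kinds.

* A *tour* is connected, visits every vertex, uses each edge at most twice, and has $Z$ as its set of odd-degree vertices.
* A *route* is a simple cycle if $Z=\emptyset$, and otherwise a simple path between the terminals.

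By Euler's theorem, smallest tours correspond to shortest covering walks. An edge of multiplicity 1 is *simple*, and one of multiplicity 2 is *doubled*.

The *waste* of a vertex $v$ is $|\deg_T v-2|/2$ if $v\notin Z$, and $(\deg_T v-1)/2$ if $v\in Z$. Let $\operatorname{waste}(T)$ be the total waste. In a graph with $N$ vertices, a tour has $N-|Z|/2+\operatorname{waste}(T)$ edges, and a route misses $\operatorname{waste}(T)$ vertices. Both optimization problems thus ask for minimum waste.

A *switch* is a pair of edges of $T$ that are opposite on a 4-cycle. *Flipping* it replaces them by the other two edges of the 4-cycle, which preserves all degrees. Given a family of edge-disjoint switches, let *linked* be the equivalence relation on vertices generated by being adjacent in $T$ and by lying on a common switch. Merging cycles by flips is standard (see, e.g., [13]), and we need it in the following form.

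**Lemma 3.** *Let $T$ be a multiset of edges with at most two odd-degree vertices and with a family of edge-disjoint switches. We can flip some of the switches so that any two linked vertices end up in the same component. Only absent edges are inserted. The same holds if a set of vertices has been identified to one vertex.*

*Proof.* Suppose that the edges of an unflipped switch lie in different components. One of these components has only even degrees, so the edge in it is not a bridge. Flipping the switch therefore merges the two components, and the inserted edges were absent. Repeat as long as possible. Components only merge, so in the end the four vertices of every switch lie in one component. ∎

Draw a vertical line through every corner of $P$ and every corner of a terminal. The strips between consecutive lines are the vertical *slabs*, and the distance between the two lines is the *thickness* of the slab. Horizontal slabs are defined in the same way.

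## 3 Stretching polyominos

We begin with the easy direction, which is to make a slab thicker.

**Lemma 4.** *Suppose that $P$ is covered by vertex-disjoint paths and cycles. Replace a column that contains no end of a path by an odd number $t$ of copies. The new polyomino is covered by vertex-disjoint paths with the same ends and the same number of cycles.*

*Proof.* The paths and cycles partition the column into maximal vertical segments. Consider one that occupies rows $a,\dots,b$. It is incident with exactly two horizontal edges.

If these leave on opposite sides, traverse rows $a,\dots,b$ of the $t$ copies in alternating directions. If both leave to the left, then $a<b$. Follow row $a$ to the last copy, and return by traversing rows $a+1,\dots,b$ of the copies in alternating directions. The remaining case is symmetric. Since $t$ is odd, the new path ends in the correct row in every case. ∎

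**Theorem 5.** *Fix $n$ and $k$. There is an algorithm that decides in $O(1)$ steps whether a polyomino with $n$ corners can be covered by disjoint paths joining $k$ given pairs of cells.*

*Proof.* Define the slabs using all $2k$ terminals. An instance is determined by one of finitely many combinatorial types, together with the thicknesses of the slabs that contain no terminal. Fix the type and the parities of these thicknesses. By Lemma 4, the solvable thickness vectors form an upward closed set. By Dickson's lemma [6], every subset of $\mathbb N^d$ has finitely many minimal elements. The algorithm compares its input with these elements. ∎

For rectangles, this shows that Zig-Zag Numberlink is polynomial for every constant number of pairs. The proof neither computes the minimal elements nor bounds them, so the algorithm is non-uniform. It says nothing when $n$ is part of the input, which is the case we treat next.

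## 4 Touring polyominos

**Naive algorithm.** One can build $G(P)$ and run the algorithm of [13], or an exhaustive search. Already the first step may take exponential time. We shall instead build the graph of a much smaller polyomino.

### 4.1 Polynomial-time reduction

Let $K=cn$, where the integer $c$ is fixed in Section 4.3. A slab is *long* if its thickness is at least $K+2$.

**Definition 1.** A long vertical slab meets $P$ in disjoint rectangles. Deleting the first and last column of such a rectangle leaves a *pipe*. Its *length* is its number of columns, and its *width* is its number of rows. Pipes in horizontal slabs are defined symmetrically. Join two pipes if they share a cell. The union of the pipes in a connected component is a *district*.

Two pipes that share a cell are perpendicular and share at least $K^2$ cells. In particular, a pipe of width 1 is a district by itself.

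**Definition 2.** A district is *idle* for a route if the route visits none of its cells. It is *idle* for a tour if it is a pipe of width 1 whose edges have even multiplicity.

**Step 1: Truncate the long slabs.** Reduce each long slab to thickness $K+2$ or $K+3$, keeping its parity. Call the result $P^*$. Its slabs, pipes, districts and terminals correspond to those of $P$.

**Step 2: Compute the penalties.** For each district $D$, let $\pi(D)\ge0$ be its area in $P$ minus its area in $P^*$.

**Step 3: Solve the reduced instance.** Return the minimum, over all solutions $T$ in $G(P^*)$ of the required kind, of
$$\operatorname{cost}(T)=\operatorname{waste}(T)+\sum_{D\text{ idle for }T}\pi(D).$$

We shall prove that this is the minimum waste in $G(P)$. A route of waste zero has no idle district, so Step 2 is not needed for Hamiltonicity.

### 4.2 Structural results on pipes and tours

#### Filling a pipe

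Consider a rectangular grid with rows $1,\dots,w$, where $w\ge2$. A *cut* is the vertical line on either side of a column. A *filling* is a set of edges, possibly including edges across the two outer cuts, in which every cell has degree 2 or 0. Cells of degree 0 are *missed*.

A row is *occupied* at a cut if an edge crosses the cut in that row, and otherwise it is *vacant*. The set of vacant rows is the *state* at the cut. A *gap* is a maximal interval of vacant rows, and a *band* is a maximal interval of occupied rows. The *charge* of a state $U$ at the cut between columns $x$ and $x+1$ is
$$q=\sum_{y\in U}\chi(x,y).$$
Clearly $q\equiv|U|\pmod 2$. Moreover, $|q|$ is at most the number of gaps of odd size, which is at most $\lceil w/2\rceil$.

If all cells of a column have degree 2, the charges on its two sides are equal. To see this, sum $\chi(v)(\deg v-2)$ over the column, and note that each vertical edge contributes zero.

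Call an integer $p$ *admissible* if $|p|<w/2$ or $|p|\le1$.

**Lemma 6.** *There is an integer constant $c_0\ge2$ such that the following holds. Let $m\ge1$, and consider a grid with $w\ge2$ rows and at least $c_0m$ columns. Prescribe states at its outer cuts, each with at most $m$ odd gaps, and with charges $q$ and $q'$. Let $p$ be admissible, with $p\equiv q\equiv q'\pmod2$ and $|p|\le\min(|q|,|q'|)$. Then there is a filling with these states that misses exactly*
$$\tfrac12\bigl(|q-p|+|q'-p|\bigr)$$
*cells, together with edge-disjoint switches inside the grid, such that all visited cells are linked.*

The point of the lemma is that the required length does not depend on $w$.

*Proof.* We build the filling from left to right. A filling with switches is *safe* if every visited cell is linked to a cell from which an edge leaves across the right cut. A concatenation of safe fillings is safe.

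The state $\{1,3,\dots,w\}$ with $w$ odd is *exceptional*. A state is *sparse* if it is not exceptional and has no two adjacent vacant rows. We use the gadgets below, some of which are shown in Figure 1. Occupied rows that a gadget does not mention are crossed by straight paths.

```
                                  ──o──o
                                       │
                                  ──o  o──      o──o──
                                    │           │
                       o──o       ──o  o──    ──o  o──
                       │  │            │           │
──o  o──    o──o──     o  o──     ──o  o──    ──o  o──
  │  │      │          │            │           │
  o──o      o──o──     o──o──       o──o──      o──o──

  bend          hairpins            shift    cancellation
```
*Figure 1: The gadgets with two columns.*

*Steps* (one column). Each vacancy either *moves* or *stays*. A moving vacancy is joined by a vertical edge to an adjacent occupied row, used by no other vacancy, and the two rows exchange their status. The cell of a staying vacancy is missed. Moving preserves the contribution of a vacancy to the charge, and staying reverses it. Steps are safe.

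*Bends* (two columns). A path in an occupied row makes a detour through the two cells of an adjacent vacant row. The state does not change.

In a non-exceptional state, all gaps of size 1 can be served by bends at the same time. Indeed, $s$ occupied rows delimit $s+1$ possibly empty intervals of vacant rows, and one of these has size different from 1. Each gap of size 1 uses its neighbour in the direction of that interval.

*Hairpins* (two columns). Two adjacent vacant rows are covered by a path with both ends leaving to the right, so both become occupied. Three adjacent vacant rows are covered as in Figure 1, so only the top one remains vacant.

*Holds* (six columns). In a sparse state, apply three rounds of bends. At the cut after the first round, the edges in occupied rows $y,y+1$ form a switch for each odd $y$. At the cut after the second round, do the same for even $y$. A hold is safe, and it links all paths of each band.

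*Jumps* (two columns). In a sparse state, let $y$ be vacant, let $z\ge y+2$, and let rows $y+1,\dots,z-1$ be occupied. We require one of the following.

* *Shift:* $z-y$ is even, $z$ is occupied, and there is no vacancy at $z+1$.
* *Cancellation:* $z-y$ is odd and $z$ is vacant.

In the first column, use the vertical edges $\{y,y+1\},\{y+2,y+3\},\dots$ that fit in $[y,z]$. In the second, use the edges $\{y+1,y+2\},\{y+3,y+4\},\dots$ that fit. Within $[y,z]$, join the two columns only in rows $y$ and $z$. Each vacancy below $y$ bends with the row above it, and each vacancy above $z$ bends with the row below it.

A shift moves the vacancy from $y$ to $z$, and a cancellation removes both vacancies. The new state is sparse. Downward shifts are obtained by reflection.

We put a hold before and after every jump, and the combination is safe. Indeed, a path of the jump that does not reach its right cut has its ends in the band of row $y+1$, and the path entering in row $y+1$ leaves to the right in row $y$. By symmetry, a shift with its holds is also safe when read from right to left.

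Write $S_u=\{1,3,\dots,2u-1\}$.

*Claim.* From a non-exceptional state with charge $q$ and at most $m$ odd gaps, we can reach $S_{|q|}$ by a safe filling of $O(m)$ columns that misses no cell. Moreover, $|q|\le w/2$.

*Proof of Claim.* Serve the gaps of size 1 by bends. Cover each larger gap by hairpins, using at most one with three rows. The result is sparse and has at most $m$ vacancies.

While there are vacancies in rows of both parities, two consecutive vacancies have different parities, and we cancel them. This leaves $|q|$ vacancies of equal parity. Since the state is not exceptional, $|q|\le w/2$. If they are in even rows, move them all down by a step. Finally, shift them down to $S_{|q|}$, lowest first. This proves the claim.

We now go from the prescribed left state to the state $S_{|p|}$ with charge $p$.

If the left state is exceptional, then $|q|=(w+1)/2$ is not admissible, so $|p|\le|q|-2$. Apply a step in which the top vacancy stays and the others move up. This misses one cell and moves the charge by 2 towards zero. The new state is not exceptional and has at most $m$ odd gaps. It therefore suffices to treat a non-exceptional left state.

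Use the claim to reach $S_{|q|}$. Apply a step in which the lowest $j=|q-p|/2\le|q|$ vacancies stay and the others move up. This misses $j$ cells and gives charge $p$. There are at most $\min(m,w/2)$ vacancies, so a second use of the claim leads to $S_{|p|}$.

Carry out the mirror image of this construction from the right end. It remains to fill the middle part, between two cuts with state $S_u$ and charge $p$, where $u=|p|$. If $u\neq0$, the middle part has even length, because the charge of $S_u$ changes sign from one cut to the next.

If $u\le1$, there is only one band, and a hold links everything. Otherwise $2u+1\le w$, by admissibility. Shift each vacancy up by two rows, highest first, and then shift them back, lowest first.

The initial bands are $\{2\},\{4\},\dots,\{2u-2\}$ and $[2u,w]$, and the first hold links each of them internally. When vacancy $2i-1$ is shifted up, for $i\ge2$, the path that started in row $2i$ moves next to the path that started in row $2i-2$. The following hold links them. Thus all paths entering the middle part from the left are linked. The middle part is safe from right to left, so all its cells are linked. By safety of the two outer parts, all visited cells are linked.

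We have used $O(m)$ columns. Pad the middle part with rounds of bends, or with straight columns if $u=0$. ∎

#### Simplifying the ends of a pipe

We shall resize one pipe at a time, and the graphs that arise in between need not be grid graphs. We therefore record the only structure that we use.

**Definition 3.** A *mesh* is a graph with a family of subgraphs, called *blocks*, each with at most four vertices, such that every vertex lies in exactly two blocks and every edge in exactly one. A block is *regular* if it is a single edge or a 4-cycle and contains no terminal.

To view $G(P)$ as a mesh, take each lattice point of $P$ with even coordinate sum, and let its block be induced by the cells that touch it. Every cell has two such points among its corners, and every side of a cell has one among its ends. An irregular block belongs to a corner of $P$ or contains a terminal. Hence there are at most $n+4$ irregular blocks.

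A *pipe of a mesh* consists of columns $1,\dots,\ell$ of an induced rectangular grid with columns $0,\dots,\ell+1$, where $\ell\ge2$. We require that the blocks meeting the pipe are regular and are the chessboard blocks of this grid, as just defined. The pipes of Definition 1 are of this kind, after a rotation if necessary. Changing $\ell$ by an even number gives a mesh with the same irregular blocks.

For the rest of Section 4.2, fix a mesh with at most $r\ge1$ irregular blocks, and put
$$m=24r.$$

Let $H$ be a pipe. The edges across its two end cuts are its *port edges*. A block is *outer* if it is not contained in $H$. An outer block that meets $H$ is a *port block*. Each vertex $v$ in an end column of $H$ lies in exactly one port block. Given a multiset $T$ of edges, let $\operatorname{out}(v)$ be the degree of $v$ within that block, and call $v$ *deviant* if $\operatorname{out}(v)\neq1$. Define
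$$\delta(T)=\sum_{v\text{ in an end column}}\chi(v)(\operatorname{out}(v)-1).$$
Every block $B$ contained in $H$ has equally many vertices of each colour, so $\sum_{v\in B}\chi(v)(\deg_{T\cap B}v-1)=0$. It follows that
$$\delta(T)=\sum_{v\in H}\chi(v)(\deg_T v-2).\tag{1}$$

**Lemma 7.** *Let $T$ be a solution that visits a pipe $H$. There is a multiset $T'$ of edges, with multiplicities at most 2, such that:*

1. *Terminals keep their degrees. Every other vertex $v\notin H$ has an even degree between $2$ and $\deg_T v$, inclusive.*
2. *Every non-isolated vertex has a path to $H$ in $T'$.*
3. *Edges doubled in $T'$ are doubled in $T$. A single-edge block that is simple in $T$ is simple in $T'$.*
4. *At most $m$ vertices are deviant, and $|\delta(T')|\le|\delta(T)|$.*

*Proof.* Let $B$ be a regular outer block. We write $T_B=T\cap B$ as a perfect matching $M_B$ of $B$ plus a sum of *pieces*.

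* If $T_B$ contains a perfect matching, let $M_B$ be one. Each remaining copy of an edge $e$ gives a piece $+e$.
* If $T_B$ is empty, choose any $M_B$. Each $e\in M_B$ gives a piece $-e$.
* Otherwise, $B$ is a 4-cycle whose edges can be named $e_1,e_2,e_3,e_4$ in cyclic order so that $T_B=ae_1+be_2$, with $a\ge1$ and $b\ge0$. Let $M_B=\{e_1,e_3\}$. Take the piece $-e_3$ if $b=0$, and the piece $e_2-e_3$ if $b\ge1$. Also take a piece $+e$ for each doubled edge $e$.

Every piece has two signed *ends*. Both ends of $+e$ are positive, and both ends of $-e$ are negative. The piece $e_2-e_3$ has a positive end on $e_2$ and a negative end on $e_3$, at the vertices that these edges do not share. A vertex $v$ has at most three ends in $B$, and their signs sum to $\deg_{T_B}v-1$.

To *undo* a piece is to subtract it from $T$. Undoing any set of pieces keeps the multiplicities in $\{0,1,2\}$ and creates no doubled edge. Furthermore,

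> $(*)$ the resulting multiset in $B$ contains $M_B$, or it contains a copy of every edge of $T_B$.

This is clear in the first two cases. In the third, the first alternative holds if the piece involving $e_3$ is undone, and the second holds if it is not.

Call the vertices of irregular blocks *anchors*. At a vertex $v\notin H$ that is not an anchor, the signs of the ends sum to the even number $\deg_T v-2$. Pair opposite ends at $v$ as long as possible, and then pair the remaining ends with each other. These pairings join the pieces into closed and open *chains*. The two free ends of an open chain lie at anchors or in the end columns of $H$. There are at most $3\cdot4r=m/2$ ends at anchors.

We only undo whole chains with both free ends in $H$, which we call *returning* chains. This leaves the degrees of anchors unchanged. At any other vertex outside $H$, removing a pair of ends either preserves the degree or moves it by 2 towards 2, without passing 2. Property 1 therefore holds whichever returning chains we undo.

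Give an end at $v\in H$ the weight $\chi(v)$ times its sign. Then $\delta$ is the total weight of these ends, and it is even by (1). A returning chain has total weight $-2$, $0$ or $2$. Undo all those of weight 0, and undo pairs of opposite weight as long as possible. This does not change $\delta$.

By symmetry, assume that the $k$ remaining returning chains have weight 2. Then $\delta=2k+\delta_0$, where $\delta_0$ comes from the at most $m/2$ chains between $H$ and anchors. In particular, $|\delta_0|\le m/2$. While $k>0$ and $\delta>0$, undo another returning chain, which decreases $|\delta|$. When we stop, either $k=0$ or $2k\le-\delta_0\le m/2$. At most $m$ ends now remain in $H$. Every deviant vertex carries one of them, so property 4 holds.

Finally, identify $H$ to one vertex. It has even degree by the handshake lemma. Declare $M_B$ a switch in each regular outer 4-cycle in which it is present. Since $T$ was connected and visited $H$, property $(*)$ shows that all vertices visited by $T$ are linked to $H$. Apply Lemma 3, and delete the edges of every component that does not contain $H$. Such a component consists of vertices that $T$ did not visit. This gives property 2. Flips preserve degrees within blocks and insert only absent edges, so properties 1 and 4 survive and no doubled edge is created. A simple single-edge block has no pieces and is never changed, so property 3 holds as well. ∎

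#### Resizing a pipe

We can now prove our main structural result.

**Lemma 8.** *Let $T$ be a solution that visits a pipe $Q$ of width $w\ge2$ and length $\ell$. Suppose that $\ell,\ell'\ge(c_0+9)m$ and $\ell'\equiv\ell\pmod2$. After $Q$ is resized to length $\ell'$, there is a solution $\widehat T$ of the same kind such that:*

1. *$\operatorname{waste}(\widehat T)\le\operatorname{waste}(T)$, and the waste of $\widehat T$ in the resized pipe is at most $2m$.*
2. *Every vertex outside $Q$ that is visited by $T$ is visited by $\widehat T$. Every single-edge block disjoint from $Q$ that is simple in $T$ is simple in $\widehat T$.*

*Proof.* We first describe how to *refill* a pipe $H\subseteq Q$ consisting of consecutive columns. Let $T'$ be the current solution, or the result of applying Lemma 7 to it and $H$. Define the two end states by calling a row occupied if its port edge is simple. The number of simple port edges is even by the handshake lemma, so the two charges $q,q'$ have the same parity.

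Delete all edges with both ends in $H$, resize $H$ if desired, and insert a filling from Lemma 6. For a tour, attach the missed cells one at a time to visited neighbours in $H$ by doubled edges, and retain the doubled port edges. All non-isolated vertices are now linked, so Lemma 3 yields a solution of the same kind. Its waste in $H$ is the number of cells missed by the filling plus the number of doubled port edges. No vertex outside $H$ gains waste, and property 2 is respected.

Suppose that Lemma 7 was applied. A doubled port edge ends at a deviant vertex, so there are at most $m$ such edges. In a port block with no deviant vertex, either all port edges are simple, or there are two port edges and both are absent. Every odd gap contains a row that is the only vacant row of its port block, and that block must then have a deviant vertex. Hence the two states have at most $m$ odd gaps in total, and
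$$|q|+|q'|\le m.\tag{2}$$

*Bounding the waste.* If the waste in $Q$ exceeds $2m$, apply Lemma 7 with $H=Q$. Refill $Q$ at its old length, choosing $p\in\{0,1\}$ of the right parity. By (2), the new waste in $Q$ is at most $(m/2+1)+m\le2m$. We may thus assume that $T$ has waste at most $2m$ in $Q$.

*Choosing clean ends.* At most $2m$ vertices of $Q$ now have degree other than 2. One of the column pairs $(1,2),(3,4),\dots,(4m+1,4m+2)$ contains none of them. No doubled edge joins these two columns, because its ends would form a component on their own. Choose such a cut near each end of $Q$, and let $H$ be the part between the two cuts.

The pipe $H$ omits at most $8m+2$ columns of $Q$, so its old and new lengths are both at least $c_0m$. It has more than $2m$ cells, so $T$ visits it. Let $W$ be the waste of $T$ in $H$. It suffices to resize $H$ with waste at most $W$.

*Changing the length.* If $w>2m$, let $T'$ be given by Lemma 7, and otherwise let $T'=T$. In both cases, no port edge is doubled and each end state has at most $m$ odd gaps. The vertical edges cancel in the definition of $\delta$, so $\delta(T')=q-q'$. By (1),
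$$|q-q'|\le|\delta(T)|\le2W.$$
Among the integers between $q$ and $q'$, inclusive, that have the same parity as $q$, let $p$ be one of least absolute value. If $p$ is admissible, refilling gives waste $|q-q'|/2\le W$, and we are done.

Suppose that $p$ is not admissible. Since $|q|,|q'|\le\lceil w/2\rceil$, we must have $q=q'=p$ and $|p|=\lceil w/2\rceil\ge2$. By (2), this is impossible if $w>2m$. Thus $T'=T$ and $\delta(T)=0$, and (1) rules out $W=1$.

If $W\ge2$, move $p$ by 2 towards zero. It becomes admissible, and refilling gives waste 2.

If $W=0$, all cells of $H$ have degree 2, no edge meeting $H$ is doubled, and every cut of $H$ has charge $p$. For odd $w$, every state would then be exceptional. This is impossible, since the charge of that state alternates in sign. So $w$ is even, and the states alternate between the set of odd rows and the set of even rows. Each cell then has exactly one horizontal edge, and the vertical edges in every column are $\{1,2\},\{3,4\},\dots$. Thus $T$ crosses $H$ in $w/2$ parallel paths of period two. Inserting or deleting pairs of columns gives the required solution. ∎

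### 4.3 Correctness of the reduction

Take $r=n+4\le2n$ and $c=48(c_0+9)$, so that $K\ge(c_0+9)m$. Call a polyomino *intermediate* if it arises from $P$ by truncating some of the long slabs. Define its penalties and costs as for $P^*$. In $P$ itself, all penalties are zero.

**Lemma 9.** *For each kind of solution, the minimum cost is the same in all intermediate polyominos, where the minimum over no solutions is $\infty$.*

*Proof.* Let $P_1$ and $P_2$ be intermediate polyominos that differ in one slab. Let $\Delta$ be the thickness of this slab in $P_2$ minus its thickness in $P_1$. It is even and may have either sign. Given a solution $T$ in $P_1$, we construct a solution in $P_2$ of no greater cost.

If $T$ is a route, we first arrange that it visits every pipe of every non-idle district. Suppose that a visited pipe $Q$ meets an unvisited pipe, and apply Lemma 8 to $Q$ with $\ell'=\ell$. Each pipe that meets $Q$ shares at least $K^2>2m$ cells with it, and so is now visited. Visited pipes disjoint from $Q$ remain visited. The cost has not increased and more pipes are visited, so repeating this achieves our aim.

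For either kind of solution, let $\mathcal I$ be the set of districts that are now idle. We resize the pipes of the slab one at a time, starting with those whose districts are in $\mathcal I$.

A route avoids such a pipe, so it remains a route, and its waste changes by $w\Delta$. For a tour, we have $w=1$. All edges meeting the pipe are doubled, except that one may be absent, since two absent edges would disconnect the tour. We subdivide or contract doubled edges, and the waste again changes by $w\Delta$. In both cases, the area of the district also changes by $w\Delta$, so its penalty changes by $-w\Delta$.

The remaining pipes of the slab are visited. One of width 1 is traversed once from end to end, and resizing it does not change the waste. To one of larger width, we apply Lemma 8. By property 2 of that lemma, these statements remain true for the pipes not yet treated.

No district outside $\mathcal I$ becomes idle. For tours, this follows from property 2. For routes, each resized pipe in such a district is visited by property 1 and remains visited by property 2. A district with no pipe in the slab is disjoint from all the resized pipes, so property 2 applies to it as well.

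The waste plus the penalties of the districts in $\mathcal I$ has not increased. Since penalties are nonnegative and the new idle districts form a subset of $\mathcal I$, the cost has not increased. ∎

In particular, Step 3 returns the minimum waste in $G(P)$. A route has cost zero exactly when it is Hamiltonian, which proves the equivalences in Theorem 1.

### 4.4 The size of the reduced instance

There are $O(n)$ slabs in each direction, and each has thickness at most $K+3$ in $P^*$. Thus $P^*$ fits in a square of side $O(n^2)$. This completes the proof of Theorem 1.

*Remark.* The threshold $K$ cannot be $o(n)$, even without holes. Take a rectangle with columns $1,\dots,L$ and rows $1,\dots,8k$, where $L$ is even. For $0\le i<k$, add the three cells in rows $4i+1,\dots,4i+3$ of column $0$. For $k\le i<2k$, add the corresponding three cells of column $L+1$. The polyomino has at most $8k+4$ corners.

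Cover each added triple by a path whose two ends enter the rectangle. Both end states then have the admissible charge $2k$. By Lemmas 6 and 3, the polyomino is Hamiltonian for all large even $L$. On the other hand, the colours of the cells in the lowest $4k$ rows sum to $-k$. A Hamiltonian cycle must therefore have at least $2k$ edges leaving these rows, which is impossible if $L<2k$.

### 4.5 Implementation of the steps

**Step 1: Truncate the long slabs.** Sort the coordinates, truncate the consecutive differences, and take prefix sums. This takes $O(n\log n)$ steps.

**Step 2: Compute the penalties.** Draw the lines that bound the slabs and the pipes. These $O(n)$ lines cut $P$ into $O(n^2)$ rectangles, and every pipe is a union of such rectangles. A graph search finds the districts, and adding up rectangle areas gives their areas. We do the same in $P^*$. This takes $n^{O(1)}$ steps.

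**Step 3: Solve the reduced instance.** Truncation is induced by a homeomorphism of the plane. If $P$ is hole-free, then so is $P^*$, and every bounded face of $G(P^*)$ is a unit square. Umans & Lenhart [13] decide Hamiltonicity of such a grid graph in time polynomial in its number of vertices, here $O(n^4)$. This proves part 1 of Theorem 2.

A solution in $G(P^*)$ has polynomial size, and its validity and cost can be checked in polynomial time. By Lemma 9, it certifies the corresponding bound in $G(P)$. All our problems are therefore in NP. They are NP-hard by [9], since a polyomino with $N$ cells has at most $4N$ corners, and solutions of waste zero are Hamiltonian cycles or paths. This proves part 2.

For part 3, we use the standard dynamic program for connectivity problems in plane graphs (see, e.g., [7]). Scan the bounding box of $P^*$ cell by cell, one column at a time, keeping a frontier of $O(n^2)$ cells. A table entry records the degrees on the frontier, the partition of the visited frontier cells into components, and whether a component has been completed. It also records, for each of the $O(n^2)$ districts, whether that district is already known not to be idle. The entry stores the least waste so far, and penalties are added at the end. By planarity the partitions are non-crossing, so there are $2^{O(n^2)}$ entries. This completes the proof of Theorem 2.

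*Remark.* The reduction also gives a compact description of a Hamiltonian cycle or path in $P$. Take one in $P^*$, and apply Lemma 4 once to each truncated slab. The solution in $P^*$ and these $O(n)$ stretching instructions determine the solution in $P$.
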